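\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Oc}{\mathcal O}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\sh}{Sh}
\DeclareMathOperator{\ush}{\mu Sh}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sph}{Sph}
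\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ssupp}{SS}

\begin{document}
\title{Coherent-Constructible Correspondence for Non-Principal Toric Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu and Suh proved a coherent-constructible correspondence for toric fibrations whose structure group is the torus. We extend it to reductive structure groups. This covers all vector bundles, projective bundles, Severi--Brauer schemes and non-split toric bundles, and every fiber bundle with complete toric fiber over an affine base. The fiber may be singular or stacky. On the constructible side, the universal cover of the real torus becomes the Bruhat--Tits building of the Langlands dual group, and the monodromy of the coefficients becomes a Hecke eigenvalue. We also show that the statement is false without reductivity.
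\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The coherent-constructible correspondence}
We work over $\C$. Let $X$ be the toric variety, or toric stack, of a fan $\Sigma$ in $N_\R$. Write $T$ for its torus, $M=N^\vee$, and $M_T=M_\R/M$. The fan determines a conic Lagrangian $\Lambda\subset T^*M_T$. Mirror symmetry for $X$ takes the following sheaf-theoretic form, proposed by Bondal \cite{Bo} and Fang--Liu--Treumann--Zaslow \cite{FLTZ}.

\begin{theorem}[CCC, Kuwagaki \cite{Ku}]\label{thm:ku}
$\IndCoh(X)\simeq\sh_\Lambda(M_T)$.
\end{theorem}

\subsection{CCC in the relative case}
A $T$-torsor $E$ on a scheme $Y$ defines a \emph{principal} toric fibration $\Xc_E\to Y$ with fiber $X$. It also defines a local system of categories $\Phi(E)$ on $M_T$, with stalk $\IndCoh(Y)$, whose monodromies are the line bundles associated with $E$.

\begin{theorem}[Hu--Suh \cite{HS}]\label{thm:hs}
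$\IndCoh(\Xc_E)\simeq\Gamma(M_T,\ush_\Lambda\otimes\,\Phi(E))$.
\end{theorem}

Principality is a strong restriction. A projective bundle $\PP(\mathcal V)$ is principal only if $\mathcal V$ is a sum of line bundles. We replace $T$ by a reductive group $G\rtimes\Pi$ of automorphisms of $X$, where $G$ is connected with maximal torus $T$ and Weyl group $W$, and $\Pi$ is finite.

An object on the right of Theorem \ref{thm:hs} is an $\IndCoh(Y)$-valued sheaf on $M_\R$ on which translation by $m\in M$ acts as the line bundle $E(m)$. Now $M_\R$ is the building of the dual torus, and the translations are its Hecke operators. So such an object is a Hecke eigensheaf with eigenvalue $E$. This notion makes sense on the building of the Langlands dual group of $G$. Imposing the microlocal conditions given by $\Lambda$, we obtain a sheaf of categories $\ush_\Lambda(\Phi(E))$ on $M_T/(W\rtimes\Pi)$.

\begin{theorem}[Theorem \ref{thm:main}]
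Let $\Xc_E\to Y$ be the (stacky) toric fibration associated with a $G\rtimes\Pi$-torsor $E$. Then
\[
\IndCoh(\Xc_E)\simeq\Gamma\bigl(M_T/(W\rtimes\Pi),\ \ush_\Lambda(\Phi(E))\bigr).
\]
\end{theorem}

For $G=T$ and $\Pi=1$ this is Theorem \ref{thm:hs}. As there, the fan need not be smooth, simplicial or complete.

\begin{cor}\label{cor:examples}
The correspondence holds for the following fibrations.
\begin{enumerate}
\item Total spaces of vector bundles, projective bundles, Severi--Brauer schemes, and the non-split toric bundles of \cite{Ko}.
\item Every \'etale locally trivial fibration whose fiber is a complete toric variety and whose structure group reduces to a reductive group.
\item Every \'etale locally trivial fibration over an affine base whose fiber is a complete toric variety.
\end{enumerate}
\end{cor}

One would like to drop reductivity in (2). Section \ref{sec:sharp} shows that this cannot be done. We give a bundle of Hirzebruch surfaces $\mathbb F_1$ over a curve $Y$ whose category is not obtained from $\Lambda$ with any $Y$-linear coefficient system of stalk $\IndCoh(Y)$. The same argument shows that local systems on $M_T$ do not suffice for projective bundles.

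\subsection{Earlier work}
Harder--Katzarkov \cite{HK} treated $\PP(\Oc\oplus\mathcal L)$ and proposed a CCC for toric fiber bundles. After \cite{HS}, Bai--Hu \cite{BH} proved a monoidal CCC over the sphere spectrum for smooth projective fans and deduced the relative statement by base change. Mamaev \cite{Ma} realized the category of $\PP(\Oc\oplus\mathcal L)$ as a Fukaya category with coefficients. In all these results the structure group is a torus. For Gromov--Witten invariants, a mirror theorem for non-split toric bundles is due to Koto \cite{Ko}.

We use several known ideas. Our stratification extends Bondal's \cite{Bo}, whose relation to the Cox ring is developed by Favero--Huang \cite{FH}. Zhou \cite{Zh} describes stalks by line bundles. Shende \cite{Sh} deduces the CCC from the Cox construction by de-equivariantization. The topology on the building is that of Quillen and Mitchell \cite{Mi}. The main external inputs are Kuwagaki's theorem, with its gluing statement, and the geometric Satake equivalence.

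\subsection{Outline of the paper}
Section 2 fixes notation. Section 3 defines both sides and states the theorem. Section 4 computes constructible sheaves on the building and their microlocal stalks. Section 5 puts Theorem \ref{thm:ku} in a $G$-equivariant form. Section 6 compares the two singular support conditions and completes the proof. Section 7 contains the counterexamples.

\section{Notations and generalities}

\subsection{Categories}\label{ss:cat}
Categories are presentable stable $\C$-linear $\infty$-categories, and all functors are derived. We use two facts from \cite[Chapter 1]{GR}. If a monoidal category is generated under colimits by dualizable objects, then a colimit-preserving adjoint of a linear functor is linear. Over a rigid monoidal category, tensoring with a compactly generated module preserves limits.

The base $Y$ is a scheme of finite type. If $G$ acts on $X$ and $E\to Y$ is a $G$-torsor, the K\"unneth formula and the $1$-affineness of $BG$ \cite{Ga} give
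\begin{equation}\label{eq:bc}
\IndCoh(Y)\otimes_{\Rep G}\IndCoh([X/G])\simeq\IndCoh([(E\times X)/G]).
\end{equation}
Likewise $\Rep T\otimes_{\Rep G}\IndCoh([X/G])\simeq\IndCoh([X/T])$.

\subsection{Sheaves}
Sheaves are sheaves of unbounded complexes, with no finiteness condition on stalks. Some of our spaces are increasing unions of finite-dimensional ones, like the affine Grassmannian. As usual, $\sh(Z)$ then means the colimit, under direct image, of the categories of sheaves on compact subsets of $Z$. The functors $f^*$ and $f_!$ are defined, and satisfy base change, when preimages of compact sets are locally compact.

For a conic sheaf $F$ on a real vector space $V$, we normalize the Fourier--Sato transform so that $\widehat F_\lambda=\Gamma_c(\{\lambda\ge0\},F)$. For a subspace $V'\subset V$ we have, up to a shift,
\begin{equation}\label{eq:fs}
(F|_{V'})^\wedge_\eta\simeq\Gamma_c(\{\lambda:\lambda|_{V'}=\eta\},\widehat F)
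\end{equation}
by \cite[\S3.7]{KS}. This identity of kernels also holds in families. If $F$ is constructible for a hyperplane arrangement, let $\nu_xF$ be the conic sheaf that agrees with $F$ near $x$, and put $\mu_{x,\eta}F=(\nu_xF)^\wedge_\eta$. Then $\ssupp(F)$ is the closure of $\{(x,-\eta):\mu_{x,\eta}F\ne0\}$; see \cite{KS,FLTZ}.

\subsection{The Satake category}\label{ss:satake}
Let $\Gr=\coprod_{d\in\Z}\Gr_d$ be the space of lattices in $\C((z))^n$, with its analytic topology. A lattice containing $L_0=\C[[z]]^n$ with colength $d$ has degree $d$. Such lattices form a projective variety $\Gr_d^+$. The category
\[
\Sph_n=\sh(\GL_n(\C[[z]])\backslash\Gr)
\]
is monoidal under convolution. It is compactly generated by constructible objects, so the Riemann--Hilbert correspondence identifies it with its D-module version. The IC sheaves are dualizable and generate it under colimits.

\begin{theorem}[Geometric Satake]\label{thm:satake}
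There are colimit-preserving graded monoidal functors
\[
\Rep\GL_n\xrightarrow{\ \Sat\ }\Sph_n\xrightarrow{\ \epsilon\ }\Rep\GL_n
\]
with $\epsilon\circ\Sat\simeq\mathrm{id}$. The functor $\Sat$ identifies finite-dimensional representations with perverse sheaves.
\end{theorem}

The functor $\Sat$ is that of \cite{MV}. The derived Satake equivalence (\cite{BF}, \cite[\S12]{AG}, \cite{CR}) identifies $\Sph_n$ with the equivariant $\Sym(\mathfrak{gl}_n[-2])$-modules having nilpotent support, and $\epsilon$ is the fiber at $0$. In particular $\Sph_n$ is a monoidal quotient of a rigid category.

From now on we compose $\Sat$ with the monoidal autoequivalence that shifts degree $d$ by $[(n-1)d]$, and $\epsilon$ with its inverse. Let $V$ be the standard representation. The weights of $\Sym^dV$ have multiplicity one, so $\Gr^+_d$ is rationally smooth \cite{Lu}. It has dimension $(n-1)d$. Hence
\begin{equation}\label{eq:sym}
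\Sat(\Sym^dV)\simeq\omega_{\Gr^+_d}.
\end{equation}

\section{Toric fibrations with reductive structure group}

\subsection{Stacky toric fibrations}
Fix a stacky fan $(\hat\Sigma,\beta\colon L\to N)$ as in \cite{Ku,HS}. Thus $\beta$ has finite cokernel and maps $\hat\Sigma$ isomorphically onto a fan $\Sigma$. Let $X$ be its toric stack. For $\sigma\in\Sigma$ put $N_\sigma=\beta(L\cap\R\hat\sigma)$ and $M_\sigma=N_\sigma^\vee\subset M_\R/\sigma^\perp$. The skeleton, lifted to $T^*M_\R$, is
\[
\Lambda=\bigcup_{\sigma\in\Sigma}\{x:x|_\sigma\in M_\sigma\}\times(-\sigma).
\]

Let $(v_j)_{j\in J}$ consist of the generators of the $N_\rho$ on the rays $\rho$, together with any further vectors in $N$ such that the family spans $N_\R$. The coordinates $x_j=\langle x,v_j\rangle$ embed $M$ in $\Z^J$ and $M_\sigma$ in $\Z^{\sigma(1)}$. Put $H=\Hom(\Z^J/M,\Gm)$. Let $U\subset\A^J$ be the set of points whose vanishing coordinates lie in some $\sigma(1)$. There is a natural map $\pi\colon[U/H]\to X$. On the chart of $\sigma$, equivariant sheaves on the source and the target are modules graded by $\Z^{\sigma(1)}$ and $M_\sigma$ respectively, and $\pi_*$ retains the degrees in $M_\sigma$.

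\begin{definition}
A partition $J=J_1\sqcup\dots\sqcup J_r$ into ordered \emph{blocks} is \emph{admissible} if
\begin{enumerate}
\item[(a)] $e_j-e_{j'}\in M$ whenever $j,j'$ lie in the same block;
\item[(b)] whether a subset of $J$ has the form $\sigma(1)$ depends only on which blocks it contains.
\end{enumerate}
\end{definition}

Fix such a partition. Put $n_i=|J_i|$ and $V_i=\C^{J_i}$, so that the Cox ring is $S=\bigotimes_i\Sym V_i$. Set
\[
\wt G=\prod_i\GL(V_i),\qquad G=\wt G/H,\qquad W=\prod_i\mathfrak S_{n_i}.
\]
By (a), $H$ is central in $\wt G$, and $M$ is the preimage of a subgroup $\bar M\subset\Z^r$ under the block sums.

Suppose that $\sigma(1)$ is a union of blocks and that $J'\subset J\setminus\sigma(1)$ contains no block. By (b), $\sigma(1)\sqcup J'=\tau(1)$ for a cone $\tau$. The elements in (a) show that $\sigma$ is a face of $\tau$ and that
\begin{equation}\label{eq:split}
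M_\tau=M_\sigma\oplus\Z^{J'}.
\end{equation}
The charts of these $\tau$ cover the $\wt G$-stable set $\A^{\sigma(1)}\times\prod_{J_i\not\subset\sigma(1)}(\A^{J_i}\setminus0)$. By \eqref{eq:split}, on this set $\pi$ is the passage to invariants of the central subgroup $\Hom(\Z^{\sigma(1)}/M_\sigma,\Gm)$. Hence $G$ acts on $X$ and $\pi$ is equivariant.

Let $\Pi$ be a finite group of automorphisms of $N$ which preserves $\Sigma$, the lattices $N_\sigma$ and the family $(v_j)$, and which permutes the ordered blocks.

\begin{definition}
The \emph{toric fibration} associated with a $G\rtimes\Pi$-torsor $E$ on $Y$ is $\Xc_E=[(E\times X)/(G\rtimes\Pi)]$.
\end{definition}

\begin{example}\label{ex:aut}
The partition into singletons gives $G=T$. If $X$ is a complete toric variety, the partition of the rays by divisor class is admissible. For the largest possible $\Pi$, the group $\Aut(X)$ is then the semidirect product of its unipotent radical and $G\rtimes\Pi$. See \cite{De} for smooth fans, \cite{Co} for simplicial fans, and \cite{Bu} in general.
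\end{example}

\subsection{The building}\label{ss:building}
The building $\mathfrak B_n$ of $\GL_n$ is the set of functions on $\C((z))^n$ of the form
\[
x\Bigl(\sum_j w_jf_j\Bigr)=\min_j(\val w_j+x_j),
\]
where $(f_j)$ is a basis and $x_j\in\R$. A basis thus gives an \emph{apartment} $\R^n$, and any two points lie in a common apartment. Put $\vol(x)=\sum x_j-\val\det(f_j)$. We identify an integer-valued $x$ with the lattice $\{x\ge0\}$, which has degree $\vol(x)$. In particular every point $x$ has an associated lattice $\lceil x\rceil$.

We give $\mathfrak B_n$ the topology of \cite{Mi}, not the metric topology. It is the quotient topology from the product of the affine flag variety of $\mathrm{SL}_n$ with the closed alcove $\{x_1\ge\dots\ge x_n\ge x_1-1\}$.

Order $\mathfrak B_n$ pointwise. On lattices this is inclusion. The order relation is closed, because the lattice $\{x>a\}$ varies continuously near any $x$ that does not take the value $a$. An order interval is compact. It meets each apartment in a coordinate box, so it is geodesically convex.

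Now put
\[
\wt B=\prod_i\mathfrak B_{n_i},\qquad B=\vol^{-1}(\bar M_\R)\subset\wt B,\qquad K=\prod_i\GL_{n_i}(\C[[z]]).
\]
The space $B$ is the building of the Langlands dual group of $G$, with standard apartment $M_\R$. Let $\mathcal G\subset\prod_i\GL_{n_i}(\C((z)))$ be the subgroup of elements with degree in $\bar M$. It acts on $B$, and $B/\mathcal G=M_T/W$.

From now on $\Gr=\coprod_{d\in\Z^r}\Gr_d$ is the product of the $r$ affine Grassmannians. Let $\wt\Sph=\sh(K\backslash\Gr)=\bigotimes_i\Sph_{n_i}$, and let $\Sph$ be its part with degrees in $\bar M$. Theorem \ref{thm:satake} gives monoidal functors $\Rep G\to\Sph\to\Rep G$, again denoted $\Sat$ and $\epsilon$. For a $\mathcal G$-space $Z$, convolution makes $\sh(K\backslash Z)$ a left $\Sph$-module. Functors defined by $\mathcal G$-equivariant kernels are $\Sph$-linear.

The strata $B_d=\{x\in B:\deg\lceil x\rceil=d\}$ form a stratification $\Sc$ of $B$. Put $\Theta=\{d\in\Z^r:B_d\neq\emptyset\}$, a finite union of cosets of $\bar M$. For $d\in\Theta$, the map $B_d\to\Gr_d$, $x\mapsto\lceil x\rceil$, is a fiber bundle. Its fiber consists of tuples of $\R$-filtrations with jumps in $(-1,0]$, subject to affine conditions on the sums of the jumps. A Hermitian metric identifies $\R$-filtrations with Hermitian operators, and this fiber with a convex set.

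\begin{definition}
A sheaf is \emph{$\Sc$-constructible} if it is locally constant along the fibers of every $B_d\to\Gr_d$. If it is defined on all of $B$, its restriction to $B_d$ is the pullback of a unique sheaf $s_dF=F_d$ on $\Gr_d$.
\end{definition}

We next define microlocal stalks. Let $x\in\R^J\subset\wt B$. Its stabilizer $W_x$ in $\Z^J\rtimes W$ acts on tangent vectors by permuting those coordinates of a block at which the values of $x$ are congruent modulo $\Z$. Let $\Fl_x$ be the connected component of the orbit through $x$. The nearby points that lie in a closed alcove containing $x$ form a slice to $\Fl_x$. Such a point is given by an $\R$-filtration on each graded piece $\{x\ge a\}/\{x>a\}$, $a\in\R/\Z$, of each block. So a neighborhood of $\Fl_x$ is a neighborhood of the zero section in a bundle whose fiber $T_x$ is a product of spaces of Hermitian operators. The traces define a map $T_x\to(\R^J)^{W_x}$, independent of the metrics, which extends averaging over $W_x$.

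On the slice, the ceiling of a point is determined by the positive eigenspaces in the pieces with $a\in\Z$. Hence an $\Sc$-constructible sheaf $F$ is conic near $\Fl_x$. Let $\nu_xF$ be the $!$-direct image of its conic extension to $\Fl_x\times(\R^J)^{W_x}$. For $x\in M_\R$ and $F$ on $B$, the same construction gives a conic sheaf on $\Fl_x\times M_\R^{W_x}$. For $W_x$-invariant $\eta\in N_\R$, put
\[
\mu_{x,\eta}F=(\nu_xF)^\wedge_\eta\in\sh(K\backslash\Fl_x).
\]
These covectors $\eta$ are the differentials at $x$ of the smooth $W$-invariant functions on $M_T$.

\begin{definition}
For $O\subset M_T/W$ open, let $\sh_\Lambda(K\backslash B|_O)$ be the category of $K$-equivariant $\Sc$-constructible sheaves $F$ on the preimage of $O$ such that $\mu_{x,\eta}F=0$ whenever it is defined and $(x,-\eta)\notin\Lambda$.
\end{definition}

The conditions are local and $\mathcal G$-invariant, so this is a sheaf of $\Sph$-modules.

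\subsection{The coefficient system $\Phi(E)$}
\begin{definition}
A \emph{coefficient system} is a $\Pi$-equivariant right $\Sph$-module $\Phi$ whose underlying category, called its \emph{stalk}, is compactly generated. For a $\Pi$-stable open set $O\subset M_T/W$, put
\[
\ush_\Lambda(\Phi)(O)=\bigl(\Phi\otimes_{\Sph}\sh_\Lambda(K\backslash B|_O)\bigr)^\Pi .
\]
\end{definition}

This is a sheaf on $M_T/(W\rtimes\Pi)$. Indeed, the tensor product can be computed over the rigid category of which $\Sph$ is a quotient, so it preserves limits.

\begin{definition}
For a $G\rtimes\Pi$-torsor $E$ on $Y$, let $Y'=E/G$. The coefficient system $\Phi(E)$ is $\IndCoh(Y')$, with the action given by $\Sph\xrightarrow{\epsilon}\Rep G\xrightarrow{E}\QCoh(Y')$.
\end{definition}

\begin{example}
Let $G=T$ and $\Pi=1$. Then $B=M_\R$, the group $K$ acts trivially, $\Sph=\sh(BK)\otimes\Rep T$, and $\epsilon$ forgets the equivariance. Every covector is $W_x$-invariant, and $\Sc$-constructibility follows from the singular support condition (Lemma \ref{lem:auto}). So
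\[
\ush_\Lambda(\Phi(E))(O)=\IndCoh(Y)\otimes_{\Rep T}\sh_\Lambda(M_\R|_O),
\]
where $m\in M$ acts by $E(m)$ on the first factor and by translation on the second. This is the sheaf on $M_T$ in Theorem \ref{thm:hs}.
\end{example}

\begin{example}
Let $X=\PP^1$ and $G=\mathrm{PGL}_2$. Then $B$ is the tree of $\mathrm{SL}_2$, with vertices $\Gr_0\sqcup\Gr_1$ and a sphere $\PP^1(\C)$ of edges at each vertex. An $\Sc$-constructible sheaf consists of $F_0$, $F_1$ and a map between their pullbacks to the space of edges, that is, a map $F_0*\omega_{\PP^1}\to F_1$. The microlocal conditions are automatic. If $E$ comes from a rank two bundle $\mathcal V$, the twisted category consists of diagrams $F_0\otimes\mathcal V\to F_1$ in $\IndCoh(Y)$. For $\mathcal V=\Oc\oplus\mathcal L$ this is the quiver of \cite{HK}.
\end{example}

\subsection{Main theorem}
\begin{theorem}\label{thm:main}
There is a $\Pi$-equivariant equivalence of $\Sph$-modules
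\begin{equation}\label{eq:univ}
\sh_\Lambda(K\backslash B)\simeq\Sph\otimes_{\Rep G}\IndCoh([X/G]).
\end{equation}
For every $G\rtimes\Pi$-torsor $E$ on $Y$, it induces a $\QCoh(Y)$-linear equivalence
\[
\IndCoh(\Xc_E)\simeq\Gamma\bigl(M_T/(W\rtimes\Pi),\ \ush_\Lambda(\Phi(E))\bigr).
\]
\end{theorem}

\section{Affine case}

The building $\wt B$ is the case $X=\A^J$. We compute its $\Sc$-constructible sheaves together with those of the subspace $B$.

Grade $\Rep\wt G$ by the central character $d\in\Z^r$. For a graded right $\Rep\wt G$-module $\mathcal C$, let $\Mod_\Theta(\mathcal C)$ be the category of graded $S$-modules with degrees restricted to $\Theta$. Its objects are families $(F_d\in\mathcal C_d)_{d\in\Theta}$ with coherently associative maps $F_d\otimes S_{d'-d}\to F_{d'}$. Restriction from $\Mod_{\Z^r}(\mathcal C)$ has a fully faithful left adjoint, denoted $F\mapsto\wt F$. Put
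\[
\Mc_G=\Mod_\Theta(\Rep\wt G),\qquad\Mc_T=\Mod_\Theta(\Rep\Gm^J)=\Rep T\otimes_{\Rep G}\Mc_G .
\]
Thus $\Mc_T$ is the category of representations of the poset $\{\lceil x\rceil:x\in M_\R\}\subset\Z^J$.

\begin{theorem}\label{thm:cox}
The functor $F\mapsto(F_d)$ lifts to a $\Pi$-equivariant $\Sph$-linear equivalence
\[
\sh_\Sc(K\backslash B)\simeq\Mod_\Theta(\wt\Sph)\simeq\Sph\otimes_{\Rep G}\Mc_G,
\]
compatible with restriction from $\wt B$ to $B$. Likewise $\sh_\Sc(M_\R)\simeq\Mc_T$, where $M_\R$ is stratified by the value of $\lceil x\rceil$.
\end{theorem}

\subsection{A Morse lemma}
Contraction along geodesics is not continuous in our topology. The following lemma replaces it. The proof is the shelling argument that shows that the building is contractible.

\begin{lemma}\label{lem:morse}
Let $C\subset B$ be compact and geodesically convex, let $x\in C$, and let $F$ be a sheaf on $C$. Suppose that $\Gamma_c(\gamma(a,b],F)=0$ for every geodesic $\gamma$ in $C$ starting at $x$ and all $0\le a<b$. Then $\Gamma(C,F)\to F_x$ is an isomorphism.
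\end{lemma}

\begin{proof}
Choose an alcove $\Delta$ with $x\in\bar\Delta$. For $w$ in the affine Weyl group, let $\Delta_w$ be $w\bar\Delta$ minus those walls that separate $w\Delta$ from $\Delta$. The Bruhat decomposition filters $B$ by closed subsets with successive differences $\C^{\ell(w)}\times\Delta_w$; see \cite{Mi}. Each copy of $\Delta_w$ lies in an apartment containing $\Delta$, and $C$ meets finitely many of the pieces.

A ray from $x$ can enter $w\bar\Delta$ only through a separating wall, and can leave it only through another kind of wall. So it meets $C\cap\Delta_w\setminus\{x\}$ in an interval $\gamma(a,b]$, or not at all. Project each piece to the product of $\C^{\ell(w)}$ with the sphere of directions. By base change, the $!$-direct image of $F$ is zero. Hence $\Gamma_c(C\setminus\{x\},F)=0$.
\end{proof}

\subsection{Description of constructible sheaves}
For $d\in\Theta$ let $Z_d=\{(x,L)\in B\times\Gr_d:x\le L\}$. The projection $q\colon Z_d\to B$ is proper. The projection $p\colon Z_d\to\Gr_d$ is a fiber bundle whose fiber is a locally finite polyhedron. Put $R_d=q_*p^*$.

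We have $x\le L$ if and only if $\lceil x\rceil\subset L$. So $R_d\Nc$ is $\Sc$-constructible for every $\Nc$, and $s_{d'}R_d$ is convolution with the constant sheaf on $\{L'\subset L\}$. In particular $s_dR_d=\mathrm{id}$, and $s_{d'}R_d=0$ unless $d'\le d$.

\begin{lemma}\label{lem:adj}
On $\Sc$-constructible sheaves, $R_d$ is right adjoint to $s_d$.
\end{lemma}

\begin{proof}
Since $d\in\Theta$, there is $u\in[0,1)^r$ with $(d_i-n_iu_i)_i\in\bar M_\R$. Subtracting the constant $u_i$ in each block gives a section $L\mapsto L-u$ of $B_d\to\Gr_d$. Choose $0<\delta\le1-\max u_i$, and put
\[
\varphi(a)=\min(a,\lceil a\rceil-1+\delta).
\]
This function is nondecreasing and commutes with integer translations, so it acts on $\wt B$ by composition. It is a supremum of continuous functions with the same two properties. Therefore
\[
C=\{(x,L,y)\in Z_d\times B:\varphi(x)\le y\le L\}
\]
is closed. The projection $\rho\colon C\to Z_d$ is proper with convex fibers. It has the two sections $y=x$ and $y=L-u$, which give
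\begin{equation}\label{eq:transport}
q^*F\longleftarrow\rho_*y^*F\longrightarrow p^*F_d .
\end{equation}

We claim that the left arrow is invertible. Locally only finitely many strata are involved, and both sides preserve colimits. So we may forget equivariance and assume that $F$ is extended by zero from a single stratum, where it is pulled back from a compactly supported sheaf. Then we may check the claim on stalks.

Let $y$ lie in the fiber over $(x,L)$. In an apartment containing $x$ and $y$, we have $y_j>\lceil x_j\rceil-1$. Along the segment from $x$ to $y$, a decreasing coordinate therefore has constant ceiling. An increasing coordinate has a ceiling that is constant on intervals $(a,b]$. So the segment minus $x$ is a finite union of such intervals, on each of which $F$ is constant. Lemma \ref{lem:morse} proves the claim.

Thus \eqref{eq:transport} gives a map $q^*F\to p^*F_d$, and hence $\theta\colon F\to R_ds_dF$. The two sections agree when $x=L-u$, so $s_d\theta=\mathrm{id}$. The construction works in families. Hence $\theta\colon R_{d'}\to R_ds_dR_{d'}$ comes from a map of kernels, whose fiber at $L'$ is $\theta$ for the constant sheaf on $\{x\le L'\}$. Both arrows in \eqref{eq:transport} are restrictions, so this map takes the section $1$ to $1$. For $d'=d$ this gives $\theta R_d=\mathrm{id}$. These are the two triangle identities.
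\end{proof}

\begin{lemma}\label{lem:prod}
The $\Sc$-constructible sheaves are closed under products, and each $s_d$ preserves products.
\end{lemma}

\begin{proof}
Both claims are local over $\bar M_\R$. Only finitely many strata occur over a bounded open set. List their degrees with larger ones first, and replace $F$ successively by the fiber of $F\to R_ds_dF$. Each step kills one component and does not affect the components already killed. So over this open set every $F$ is an iterated extension, of a fixed length and shape, of sheaves $R_d\Nc$.

It remains to see that $R_d$ and $s_{d'}R_d$ preserve products. The functor $q_*$ is a right adjoint. So is $p^*$, because $p$ is a bundle with locally contractible fiber. Finally $s_{d'}R_d$ is convolution with a dualizable object.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cox}]
The functor $s=(s_d)_{d\in\Theta}$ is conservative and preserves limits and colimits. So it is monadic, and its left adjoint $P$ is $\Sph$-linear. The component $s_{d'}P_d$ of the monad is left adjoint to $s_dR_{d'}$. It is therefore right convolution with $\omega_{\Gr^+_{d'-d}}$.

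First let $B=\mathfrak B_n$. A $\Sph_n$-linear monad on $\Sph_n$ is an algebra $\mathcal A\in\Sph_n$. By \eqref{eq:sym}, $\mathcal A_e=\Sat(\Sym^eV)$. The multiplication is adjoint to the maps $s_dR_{d''}\to s_dR_{d'}s_{d'}R_{d''}$. By the end of the proof of Lemma \ref{lem:adj}, these are the pullback maps on constant sheaves. So $\mathcal A_1^{*e}\to\mathcal A_e$ is the trace map of the birational morphism from the variety of complete chains of lattices to $\Gr_e^+$. In particular it is nonzero.

Mapping spaces between perverse sheaves are discrete. Hence $\mathcal A$ is the image of an ordinary algebra in representations of $\GL_n$. That algebra is a quotient of the tensor algebra of $V$, with graded pieces $\Sym^eV$. Since $\Sym^eV$ occurs once in $V^{\otimes e}$, it is $\Sym V$.

For $\wt B$, the functors $s$ and $R$ are external products of those of the blocks. The monad is therefore $\Sat(S)$, compatibly with permutations of the blocks.

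Restriction from $\wt B$ to $B$ commutes with $s_d$ for $d\in\Theta$. So it induces a map from the monad of $B$ to the part of $\Sat(S)$ with degrees in $\Theta$. Restriction also commutes with $R_d$ and with the counits. Passing to right adjoints shows that this map of monads is an isomorphism. Thus $\sh_\Sc(K\backslash B)\simeq\Mod_\Theta(\wt\Sph)$.

Next, $\Sph\otimes_{\Rep G}\Rep\wt G\to\wt\Sph$ is an equivalence. Indeed, both sides are graded by $\Z^r/\bar M$. If $V'\neq0$ is a finite-dimensional representation of degree $\alpha$, then tensoring with its dual identifies the degree $\alpha$ part of either side with $\operatorname{End}(V')$-modules in $\Sph$. This gives the second equivalence.

The same proof, with singleton blocks and without $K$, gives the statement for $M_\R$. Compare \cite{Bo,FH}.
\end{proof}

\subsection{Microlocal stalks}
Consider one block, with $S=\Sym V$. Let $F$ be $\Sc$-constructible on $\mathfrak B_n$, let $x\in\R^n$, and let $\lambda\in\R^n$ be a $W_x$-invariant covector. Write $\mathbf 1=(1,\dots,1)$.

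\begin{prop}\label{prop:koszul}
\begin{enumerate}
\item The sheaf $(\nu_xF)^\wedge$ is supported on the set where $\lambda\ge0$ and $\lambda_j=0$ for $x_j\notin\Z$. Each functor $F\mapsto(\nu_xF)^\wedge_\lambda$ is a finite extension of functors that factor through a single component $F_e$, where $\sum\lceil x_j\rceil\le e\le\sum(\lfloor x_j\rfloor+1)$.
\item Let $x\in\Z^n$ have degree $d$, and identify $\Gr_d$ with $\Gr_{d+n}$ by $z^{-1}$. Up to the shift $[-n^2]$, the generization map $(\nu_xF)^\wedge_0\to(\nu_xF)^\wedge_{\mathbf 1}$ is naturally isomorphic to
\[
F_{d+n}\longrightarrow(F\otimes_S\C)_{d+n}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) The sheaf is constant along the factors of $T_x$ with $a\notin\Z$. Let $\Herm(V')$ be the remaining factor, and filter it by the number of positive eigenvalues. The operators with positive eigenspace $D$ form a cell
\[
\Herm_{>0}(D)\times\Herm_{\le0}(D^\perp),
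\]
on which $F$ is constant. This gives the assertion on extensions. The intersection of a cell with $\{\tr\le0\}$ is empty if $D=V'\neq0$. Otherwise it fibers over the first factor, with fiber the product of a compact set and a closed half-line. So it has $\Gamma_c=0$, which gives the assertion on supports.

(2) Here $V'=z^{-1}L/L$ for $L\in\Gr_d$. The map in question is the fiberwise restriction
\[
\mu^0F:=\Gamma_c(\Herm(V'),F)\longrightarrow\mu^+F:=\Gamma_c(\{\tr\ge0\},F).
\]
Only the positive definite cell has nonzero $\Gamma_c$, so $\mu^0F=F_{d+n}[-n^2]$. The map is invertible if $F_e=0$ for all $e<d+n$.

We claim that $\mu^+R_e=0$ for $e>d$. The kernel of this functor is supported on the pairs $L\subset L'$. Put $D=(L'\cap z^{-1}L)/L$, which is nonzero. The stalk of the kernel is $\Gamma_c$ of
\[
\{v\in\Herm(V'):\operatorname{im}v^+\subset D,\ \tr v\ge0\},
\]
where $v^+$ is the positive part of $v$. The map $v\mapsto v^+$ from this set to $\Herm_{\ge0}(D)$ is proper, with nonempty convex fibers. Its target is a nonzero closed pointed cone, so has $\Gamma_c=0$. This proves the claim.

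Kill the components of degrees $d+n,\dots,d+1$ as in Lemma \ref{lem:prod}. This gives $F^\flat\to F$, whose cone is an extension of sheaves $R_e\Nc$ with $e>d$. On the slice, $F^\flat$ is supported on $\{v\le0\}$, which meets $\{\tr\ge0\}$ only at $0$. So $\mu^+F\simeq F^\flat_d$. The Koszul complex $\Hom_S(\C,F)_d$ involves only $F_d,\dots,F_{d+n}$ and vanishes on the cofree modules $R_e\Nc$ for $e>d$. So it too is isomorphic to $F^\flat_d$. By exactness of the Koszul complex, $\mu^+$ vanishes on free modules generated in a degree other than $d+n$.

Finally let $F'\to F$ be the left Kan extension of the part of $F$ in degrees less than $d+n$, and let $F''$ be its cone. Then $F'$ is a colimit of free modules generated in those degrees, so $\mu^+F'=0$. The module $F''$ vanishes in those degrees, and $F''_{d+n}=(F\otimes_S\C)_{d+n}$. Therefore $\mu^+F\simeq\mu^+F''\simeq\mu^0F''$, compatibly with the maps from $\mu^0F$.
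\end{proof}

\section{Torus case}

We need Theorem \ref{thm:ku} with a functor that is visibly $G$-equivariant. Define a $\Rep G$-linear functor
\[
Q\colon\Mc_G\to\IndCoh([X/G])
\]
by sending the free module on a finite-dimensional representation $V'$ to $\pi_*(V'\otimes\Oc_U)$. It preserves compact objects. So its right adjoint $\Psi$ preserves colimits and is $\Rep G$-linear. Both are $\Pi$-equivariant. We use the same letters for their base changes to $T$.

\begin{lemma}\label{lem:auto}
$\sh_\Lambda(M_\R)\subset\sh_\Sc(M_\R)$.
\end{lemma}

\begin{proof}
A sheaf $F\in\sh_\Lambda(M_\R)$ is constructible for the arrangement $\{x_j\in\Z\}$, by \cite[Proposition 8.4.1]{KS}. The transform $(\nu_xF)^\wedge$ is supported in the cone spanned by the $v_j$ with $x_j\in\Z$. The points near $x$ in its stratum are the points $x-u$ with $u$ nonnegative on that cone. Formula \eqref{eq:fs} for the line $\R u$ gives $\Gamma_c(\R_{\le0}u,\nu_xF)=0$. So $F_x\to F_{x-u}$ is invertible.
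\end{proof}

\begin{prop}\label{prop:torus}
The functor $\Psi\colon\IndCoh([X/T])\to\Mc_T=\sh_\Sc(M_\R)$ is fully faithful, with image $\sh_\Lambda(M_\R)$.
\end{prop}

\begin{proof}
For $m\in M_\sigma$, let $\Ic_{\sigma,m}$ be the equivariant quasi-coherent sheaf that represents $\mathcal F\mapsto(\mathcal F(X_\sigma)_m)^*$. These are the indecomposable injectives, and every coherent sheaf has a resolution by direct sums of them. The stalk at $x$ is corepresented by the free module generated in degree $\lceil x\rceil$. Hence
\[
\Psi\Ic_{\sigma,m}=\C_{Z(\sigma,m)},\qquad Z(\sigma,m)=\{x:x_j\le m_j\text{ for }j\in\sigma(1)\}.
\]
This sheaf lies in $\sh_\Lambda$, which is closed under limits and colimits. So $\Psi$ takes values in $\sh_\Lambda$.

\emph{Full faithfulness.} Let $\ell=\dim M_\R$. A sheaf in the heart of $\Mc_T$ has a resolution of length $\ell$ by sums of constant sheaves on open stars of cells of the arrangement. The left adjoint to the inclusion of $\sh_\Sc$ turns these into free modules. So $Q$ has cohomological amplitude in $[-\ell,0]$. Also $\Psi$ is left t-exact.

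The complex $\Hom(\C_{Z(\tau,m')},\C_{Z(\sigma,m)})$ is $\C$ if $Z(\sigma,m)\subset Z(\tau,m')$, and is zero otherwise. This is the Verdier dual of \cite[Proposition 3.3]{FLTZ}. It agrees, via $\Psi$, with $\Hom(\Ic_{\tau,m'},\Ic_{\sigma,m})$. So the cone of $Q\Psi\Ic_{\tau,m'}\to\Ic_{\tau,m'}$ is bounded and has no cohomology sheaves, and is zero.

Now truncate an injective resolution of a coherent sheaf $\mathcal F$ farther and farther out. The amplitude bound shows that the cone of $Q\Psi\mathcal F\to\mathcal F$ lies in arbitrarily high degrees, so it is zero. Coherent sheaves generate, so $Q\Psi\simeq\mathrm{id}$.

\emph{Essential surjectivity.} The stalk functors on $\sh_\Lambda(M_T)$ are corepresented by compact objects. By Theorem \ref{thm:ku}, Hom complexes between compact objects are bounded below. So the compact objects are bounded below as sheaves. Every sheaf on $M_\R$ is a summand of the pullback of its $!$-direct image to $M_T$. Hence $\sh_\Lambda(M_\R)$ is generated under colimits by objects that are bounded below. Taking the fiber of $F\to\Psi QF$, it suffices to prove that a bounded below $F\in\sh_\Lambda(M_\R)$ with $QF=0$ is zero.

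Let $F_\sigma$ be the convolution of $F$ with $\C_{\operatorname{int}\sigma^\vee}$. Its stalks are
\[
(F_\sigma)_x=\Gamma_c(x-\operatorname{int}\sigma^\vee,F).
\]
Let $\Lambda_\sigma$ be the skeleton of the fan of faces of $\sigma$. Up to a shift, these convolutions are the components of Kuwagaki's gluing equivalence $\sh_\Lambda\simeq\lim_\sigma\sh_{\Lambda_\sigma}$ \cite[\S\S1, 11, 12]{Ku}. Applying it to the direct image on $M_T$, we get two facts: $\ssupp(F_\sigma)\subset\Lambda_\sigma$, and $F=0$ if all $F_\sigma$ vanish. Moreover $(F_\sigma)_m=0$ for $m\in M_\sigma$, because the dual of this stalk is a shift of $\Hom(F,\Psi\Ic_{\sigma,m})=0$.

We prove $F_\sigma=0$ by induction on $\dim\sigma$. The case $\sigma=0$ has just been shown. In general, regard $F_\sigma$ as a sheaf on $M_\R/\sigma^\perp$. Suppose it is nonzero, and take a nonzero germ of its lowest cohomology sheaf. This germ comes from a class in $H_c^*(x-\operatorname{int}\sigma^\vee,F)$ for a slightly smaller point $x$. Extension by zero then gives a nonzero section $\alpha$ of that cohomology sheaf over $x+\operatorname{int}\sigma^\vee$.

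If $u$ spans the ray of $\sigma^\vee$ dual to a facet $\tau$, then $\operatorname{colim}_{a\to\infty}(F_\sigma)_{x+au}=(F_\tau)_x=0$. So $\alpha$ vanishes on $x+au+\sigma^\vee$ for large $a$. Thus $\supp\alpha$ is bounded, and the function
\[
f(y)=\sum_{j\in\sigma(1)}\log(y_j-x_j)
\]
attains a maximum on it, say at $y$. As $\alpha$ has lowest degree, it gives a nonzero class in $(\Gamma_{\{f\le f(y)\}}F_\sigma)_y$. So $(y,-df_y)\in\Lambda_\sigma$. But $df_y$ lies in the interior of $\sigma$. Hence $y\in M_\sigma$ and $(F_\sigma)_y=0$, a contradiction.
\end{proof}

\section{Singular support and descent}

\subsection{Comparison of the microlocal conditions}
We express the conditions on $M_\R$ and on $B$ by the same algebraic equations. Put $\bar v_i=\sum_{j\in J_i}v_j$. Call $x\in M_\R$ a \emph{block point} if, in each block, either all coordinates of $x$ are integers or none is. Let $I$ be the set of blocks of the first kind, and put $d_i=\sum_{j\in J_i}(\lfloor x_j\rfloor+1)$.

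For $F\in\Mod_\Theta(\mathcal C)$, let $\mathcal K_xF$ be the $\mathcal C_d$-valued sheaf on $\R^I_{\ge0}$, constant on open faces, with stalks
\[
(\mathcal K_xF)_t=\bigl(\wt F\otimes_{S_t}\C\bigr)_d,\qquad S_t=\bigotimes_{t_i>0}\Sym V_i,
\]
and the natural generization maps. For $\eta\in N_\R$ put
\[
\kappa_{x,\eta}F=\Gamma_c\Bigl(\Bigl\{t\in\R^I_{\ge0}:\sum_i t_i\bar v_i=\eta\Bigr\},\ \mathcal K_xF\Bigr).
\]

\begin{prop}\label{prop:compare}
An object $F$ of $\Mc_T$ (respectively $\Mod_\Theta(\wt\Sph)$) lies in $\sh_\Lambda(M_\R)$ (respectively $\sh_\Lambda(K\backslash B)$) if and only if
\begin{equation}\label{eq:kappa}
\kappa_{x,\eta}F=0\quad\text{for all block points $x$ and all $\eta$ with $(x,-\eta)\notin\Lambda$}.
\end{equation}
\end{prop}

\begin{proof}
By Theorem \ref{thm:cox}, $F$ is the restriction of the sheaf $\wt F$ on $\R^J$, respectively $\wt B$. By \eqref{eq:fs}, up to a shift,
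\begin{equation}\label{eq:int}
\mu_{x,\eta}F\simeq\Gamma_c\Bigl(\Bigl\{\lambda:\sum_j\lambda_jv_j=\eta\Bigr\},\ (\nu_x\wt F)^\wedge\Bigr).
\end{equation}
The functor $\wt F\mapsto(\nu_x\wt F)^\wedge$ is a tensor product of the functors in Proposition \ref{prop:koszul}. There is one factor per block on $\wt B$, and one per coordinate on $\R^J$. In both cases the integrand is supported where $\lambda\ge0$ and $\lambda_j=0$ for $x_j\notin\Z$. By condition (a), the kernel of $\R^J\to N_\R$ consists of vectors that are constant on each block.

Let $x$ be a block point and let $\eta$ be a combination of the $\bar v_i$. Then every $\lambda$ in \eqref{eq:int} is constant on blocks, and Proposition \ref{prop:koszul}(2) identifies the integrand with $\mathcal K_xF$. On the building, $\mu_{x,\eta}F$ is thus a shift of the pullback of $\kappa_{x,\eta}F$ along the smooth surjection $\Fl_x\to\Gr_d$. On $M_\R$, it is a shift of the component of $\kappa_{x,\eta}F$ of weight $(\lfloor x_j\rfloor+1)_j$. Translating $x$ by the elements $e_j-e_{j'}$ produces every weight. For other $\eta$, $\kappa_{x,\eta}F$ is zero by definition. This proves necessity.

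Conversely, assume \eqref{eq:kappa}, and take any $(x,-\eta)\notin\Lambda$ at which $\mu_{x,\eta}$ is defined. We may assume that the domain in \eqref{eq:int} meets the support just described. Write its points there as
\[
\lambda=\lambda'+\sum_it_i\mathbf 1_{J_i},\qquad t_i=\min_{j\in J_i}\lambda_j .
\]
The vector $\lambda'$ is the same for all of them. Also $t_i=0$ unless $x$ is integral in block $i$. Put $\bar\eta=\eta-\sum\lambda'_jv_j=\sum t_i\bar v_i$.

We claim that $(x,-\bar\eta)\notin\Lambda$. Otherwise $\bar\eta$ lies in the relative interior of a cone $\sigma$ with $x|_\sigma\in M_\sigma$. If some block had $j\in\sigma(1)$ and $j'\notin\sigma(1)$, then $e_j-e_{j'}$ would be nonnegative and nonzero on $\sigma$, yet vanish at $\bar\eta$. So $\sigma(1)$ is a union of blocks. The support of $\lambda'$ contains no block, and $x$ is integral on it. By \eqref{eq:split}, $\sigma(1)\cup\supp\lambda'$ is the set of rays of a cone $\tau$ with $x|_\tau\in M_\tau$. Since $\eta\in\tau$, this contradicts $(x,-\eta)\notin\Lambda$.

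Now consider the factor of the integrand in block $i$, as a sheaf in the variable $t_i$.

\emph{If $x$ is not integral in block $i$}, this factor is supported at $t_i=0$. By Proposition \ref{prop:koszul}(1), it is a finite extension of functors that each factor through the component of one stratum near $x$.

\emph{If $x$ is integral in block $i$}, then on the building $\lambda'$ vanishes in that block, by $W_x$-invariance. The factor is then the arrow of Proposition \ref{prop:koszul}(2). On $\R^J$, let $J'\subsetneq J_i$ be the support of $\lambda'$ in the block. The factor is the natural map from the Koszul complex on the variables $J'$, at $t_i=0$, to the Koszul complex on the variables $J_i$, at $t_i>0$. The arrow for $J'=\emptyset$ maps to it. The cone is supported at $t_i=0$, and is a finite extension of shifts of the components of degrees $x+\mathbf 1_{J''}$, with $\emptyset\ne J''\subsetneq J_i$.

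In both cases, each stratum that appears is reached from $x$ by an arbitrarily small displacement in block $i$, with coordinate sum zero, to a point having no integer coordinate in that block. In the first case a non-integer coordinate of $x$ absorbs the sum. In the second case the displacement has both signs. Such displacements lie in $M_\R$.

Taking the product over the blocks, we find that $\mu_{x,\eta}F$ is a finite extension of images, under exact functors, of objects $\kappa_{x',\bar\eta}F$, where $x'$ is a block point as close to $x$ as we wish. Since $\Lambda$ is closed, $(x',-\bar\eta)\notin\Lambda$. So all these objects vanish.
\end{proof}

\subsection{Proof of the main theorem}
Restriction from $G$ to $T$ is conservative and commutes with $Q$, $\Psi$ and the functors $\kappa_{x,\eta}$. By Propositions \ref{prop:torus} and \ref{prop:compare}, $\Psi$ therefore identifies $\IndCoh([X/G])$ with the full subcategory of $\Mc_G$ defined by \eqref{eq:kappa}.

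The functor $\kappa_{x,\eta}$ depends only on the triple $(I,d,\eta)$. The set of triples in \eqref{eq:kappa} is stable under translating $d$ by $\bar M$. So this subcategory is the kernel of a colimit-preserving $\Rep G$-linear functor
\[
\kappa\colon\Mc_G\longrightarrow\prod_{(I,d,\eta)}(\Rep\wt G)_d .
\]
By Section \ref{ss:cat}, $\Sph\otimes_{\Rep G}-$ preserves products and kernels. Thus $\Sph\otimes_{\Rep G}\IndCoh([X/G])$ is the subcategory of $\Mod_\Theta(\wt\Sph)$ defined by \eqref{eq:kappa}. By Theorem \ref{thm:cox} and Proposition \ref{prop:compare}, this is $\sh_\Lambda(K\backslash B)$. Both $\Psi$ and the equivalence of Theorem \ref{thm:cox} are $\Pi$-equivariant. This proves \eqref{eq:univ}.

Now use $\epsilon\circ\Sat\simeq\mathrm{id}$ and \eqref{eq:bc}:
\begin{align*}
\Phi(E)\otimes_{\Sph}\sh_\Lambda(K\backslash B)
&\simeq\IndCoh(Y')\otimes_{\Rep G}\IndCoh([X/G])\\
&\simeq\IndCoh(\Xc_E\times_YY').
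\end{align*}
The map $Y'\to Y$ is a $\Pi$-torsor. Taking invariants and using \'etale descent proves Theorem \ref{thm:main}. \qed

\begin{proof}[Proof of Corollary \ref{cor:examples}]
For vector bundles take $X=\A^n$ and $G=\GL_n$. For projective bundles and Severi--Brauer schemes take $X=\PP^{n-1}$ and $G=\mathrm{PGL}_n$. A non-split toric bundle is a fiberwise quotient of $\mathcal V_1\oplus\dots\oplus\mathcal V_r$ by a torus that acts by a scalar on each summand; take one block per summand. This proves (1).

Every reductive subgroup of $\Aut(X)$ is conjugate into a given Levi factor. So (2) follows from Example \ref{ex:aut}. An $\Aut(X)$-torsor differs from one induced from the Levi factor by a torsor under a twisted form of the unipotent radical. That group is an iterated extension of vector bundles, so its torsors on an affine scheme are trivial. This gives (3).
\end{proof}

\section{Non-reductive structure groups}\label{sec:sharp}

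In this section $Y$ is smooth, projective and connected.

\begin{lemma}\label{lem:bo}
Let $\Xc,\Xc'\to Y$ be smooth families of Fano varieties. Every $\QCoh(Y)$-linear equivalence $\QCoh(\Xc)\simeq\QCoh(\Xc')$ has the form $f_*(-\otimes\mathcal L)[e]$, where $f$ is an isomorphism over $Y$ and $\mathcal L$ is a line bundle.
\end{lemma}

\begin{proof}
The equivalence restricts to an equivalence on each fiber. By Bondal--Orlov \cite{BO}, that equivalence takes skyscraper sheaves to shifts of skyscraper sheaves. The shift is locally constant on $\Xc$. An equivalence with this property has the stated form \cite[Corollary 5.23]{Hu}.
\end{proof}

So if $X$ is a smooth Fano toric variety, the category of a fibration with fiber $X$ is $Y$-linearly equivalent to some $\Gamma(\ush_\Lambda(\Phi(E)))$ if and only if its structure group reduces to a reductive group.

One might hope that more general coefficients describe the remaining fibrations. Take $\Pi=1$. Call a coefficient system \emph{$Y$-linear} if it is $\IndCoh(Y)=\QCoh(Y)$ with the action given by an arbitrary colimit-preserving monoidal functor $\Sph\to\QCoh(Y)$. No symmetry or t-exactness is required. For $G=T$ this includes every $\QCoh(Y)$-linear local system on $M_T$ with stalk $\QCoh(Y)$.

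\begin{theorem}
Let $Y$ be a curve of genus at least $2$, let $\mathcal V$ be a stable bundle of rank $3$ on it, and choose a section of $\PP(\mathcal V)$. Consider either of the following cases.
\begin{enumerate}
\item $X=\PP^2$, $G=T$, and $\Xc=\PP(\mathcal V)$.
\item $X=\mathbb F_1$, with any admissible partition, and $\Xc$ is the blow-up of $\PP(\mathcal V)$ along the section.
\end{enumerate}
Then there is no $Y$-linear coefficient system $\Phi$ with a $\QCoh(Y)$-linear equivalence $\IndCoh(\Xc)\simeq\Gamma(M_T/W,\ush_\Lambda(\Phi))$.
\end{theorem}

\begin{proof}
Let $\chi\colon\Rep G\to\QCoh(Y)$ be the restriction of the action. By \eqref{eq:univ}, the category of global sections is
\[
\mathcal D=\QCoh(Y)\otimes_{\Rep G}\QCoh([X/G]).
\]
The center of $G$ acts on $[X/G]$ over $BG$. So it acts on $\mathcal D$ by $\QCoh(Y)$-linear autoequivalences.

The group $G$ is $T$ or $\GL_2$. Let $\Oc(1)$ be the hyperplane bundle of $\PP^2$, pulled back to $X$, with a $G$-linearization. There is a central one-parameter subgroup with two distinct weights on $H^0(X,\Oc(1))$. Fix $y\in Y$. In the fiber $\mathcal D_y$, the images of $\Oc$ and $\Oc(1)$ have endomorphisms $\C$, and the Hom complex from the first to the second is $\chi_y(H^0(X,\Oc(1)))$. The functor $\chi_y$ kills no nonzero representation $V'$, since the unit is a summand of $V'\otimes V'^*$. So a general element of the one-parameter subgroup fixes both objects and does not act by a scalar on the maps between them. We obtain a homomorphism $\C^\times\to\Aut_Y(\mathcal D)$ with nontrivial image in $\Aut(\mathcal D_y)$.

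On the other hand, $\Aut(\Xc/Y)$ is finite. In case (2) an automorphism preserves the exceptional divisor and descends to $\PP(\mathcal V)$. An automorphism of $\PP(\mathcal V)$ comes from an isomorphism $\mathcal V\simeq\mathcal V\otimes\mathcal L$. Here $\mathcal L$ is $3$-torsion, and by stability the isomorphism is unique up to a scalar.

By Lemma \ref{lem:bo}, the $\QCoh(Y)$-linear autoequivalences of $\QCoh(\Xc)$ therefore act on a fiber through a subgroup of $(\operatorname{Pic}X\times\Z)\rtimes\Aut(\Xc/Y)$. This group receives no nontrivial homomorphism from the divisible group $\C^\times$. So $\mathcal D$ and $\QCoh(\Xc)$ are not equivalent over $Y$.
\end{proof}

The fibration in (1) is covered by Theorem \ref{thm:main} with $G=\mathrm{PGL}_3$. The fibration in (2) shows that reductivity cannot be omitted from Corollary \ref{cor:examples}(2), nor affineness from Corollary \ref{cor:examples}(3).

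\begin{thebibliography}{FLTZ}
\bibitem[AG]{AG} D. Arinkin and D. Gaitsgory, \emph{Singular support of coherent sheaves and the geometric Langlands conjecture}, Selecta Math. 21 (2015).
\bibitem[BH]{BH} Q. Bai and Y. Hu, \emph{Toric mirror symmetry for homotopy theorists}, arXiv:2501.06649.
\bibitem[BF]{BF} R. Bezrukavnikov and M. Finkelberg, \emph{Equivariant Satake category and Kostant--Whittaker reduction}, Mosc. Math. J. 8 (2008).
\bibitem[Bo]{Bo} A. Bondal, \emph{Derived categories of toric varieties}, Oberwolfach Rep. 3 (2006).
\bibitem[BO]{BO} A. Bondal and D. Orlov, \emph{Reconstruction of a variety from the derived category and groups of autoequivalences}, Compositio Math. 125 (2001).
\bibitem[B\"u]{Bu} D. B\"uhler, \emph{Homogener Koordinatenring und Automorphismengruppe vollst\"andiger torischer Variet\"aten}, Diplomarbeit, Basel, 1996.
\bibitem[CR]{CR} J. Campbell and S. Raskin, \emph{Langlands duality on the Beilinson--Drinfeld Grassmannian}, arXiv:2310.19734.
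\bibitem[Co]{Co} D. Cox, \emph{The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. 4 (1995); erratum, 23 (2014).
\bibitem[De]{De} M. Demazure, \emph{Sous-groupes alg\'ebriques de rang maximum du groupe de Cremona}, Ann. Sci. \'Ecole Norm. Sup. 3 (1970).
\bibitem[FLTZ]{FLTZ} B. Fang, C.-C. M. Liu, D. Treumann and E. Zaslow, \emph{A categorification of Morelli's theorem}, Invent. Math. 186 (2011).
\bibitem[FH]{FH} D. Favero and J. Huang, \emph{Homotopy path algebras}, arXiv:2205.03730.
\bibitem[Ga]{Ga} D. Gaitsgory, \emph{Sheaves of categories and the notion of 1-affineness}, Contemp. Math. 643 (2015).
\bibitem[GR]{GR} D. Gaitsgory and N. Rozenblyum, \emph{A study in derived algebraic geometry, I}, AMS, 2017.
\bibitem[HK]{HK} A. Harder and L. Katzarkov, \emph{Perverse sheaves of categories and some applications}, Adv. Math. 352 (2019).
\bibitem[HS]{HS} Y. Hu and P. Suh, \emph{Coherent-constructible correspondence for toric fibrations}, arXiv:2304.00832.
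\bibitem[Huy]{Hu} D. Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford, 2006.
\bibitem[KS]{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.
\bibitem[Ko]{Ko} Y. Koto, \emph{A mirror theorem for non-split toric bundles}, arXiv:2310.09888.
\bibitem[Ku]{Ku} T. Kuwagaki, \emph{The nonequivariant coherent-constructible correspondence for toric stacks}, Duke Math. J. 169 (2020); arXiv:1610.03214.
\bibitem[Lu]{Lu} G. Lusztig, \emph{Singularities, character formulas, and a $q$-analog of weight multiplicities}, Ast\'erisque 101--102 (1983).
\bibitem[Ma]{Ma} D. Mamaev, \emph{Fukaya categories of surfaces with DG coefficients}, arXiv:2610.36119.
\bibitem[MV]{MV} I. Mirkovi\'c and K. Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. 166 (2007).
\bibitem[Mi]{Mi} S. Mitchell, \emph{Quillen's theorem on buildings and the loops on a symmetric space}, Enseign. Math. 34 (1988).
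\bibitem[Sh]{Sh} V. Shende, \emph{Toric mirror symmetry revisited}, C. R. Math. 360 (2022).
\bibitem[Zh]{Zh} P. Zhou, \emph{Twisted polytope sheaves and coherent-constructible correspondence for toric varieties}, Selecta Math. 25 (2019).
\end{thebibliography}
\end{document}
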